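\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{maintheorem}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Tor}{\mathbb T}
\newcommand{\Dom}{\mathcal O}
\newcommand{\h}{{\rm H}}
\newcommand{\n}{{\rm N}}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\Ls}{\mathbb L}
\newcommand{\Hs}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
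\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OP}{O_{\mathsf P}(1)}
\renewcommand{\P}{\mathsf P}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations under the sharp parabolicity condition]
{The stochastic primitive equations with transport noise under the sharp parabolicity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and uniqueness for the three-dimensional primitive equations with smooth tangential transport noise and turbulent pressure when stochastic parabolicity is strict only for horizontal frequencies. It may degenerate in any other direction, and this direction may vary in space and time and differ for velocity and temperature. All components of the noise may depend on the depth. For constant coefficients we show that the condition on the velocity equation is also necessary for uniform $H^1$-bounds. In Stratonovich form the result allows three-dimensional noise of any size without vertical viscosity or conductivity.
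\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we ask how much parabolicity the primitive equations with transport noise need in order to be globally well-posed. These equations govern large-scale flows in the ocean and the atmosphere, and the noise models advection by unresolved eddies. On $\Dom=\Tor^2\times(-h,0)$, with velocity $u=(v,w)$, temperature $\theta$, pressure $P$ and turbulent pressures $\widetilde P_n$, the system is
\begin{equation}\label{eq:intro}
\begin{cases}
dv-\Delta v\,dt=\big[-\nabla_\h P-(u\cdot\nabla)v+k_0v^\perp+\sum_{n}\gamma_n\nabla_\h\widetilde P_n\big]dt\\
\hspace{3.2cm}+\sum_{n}\big[(\phi_n\cdot\nabla)v-\nabla_\h\widetilde P_n\big]d\beta^n_t,\\
d\theta-\Delta\theta\,dt=-(u\cdot\nabla)\theta\,dt+\sum_n(\psi_n\cdot\nabla)\theta\,d\beta^n_t,\\
\partial_3P+\kappa\theta=0,\qquad\partial_3\widetilde P_n=0,\qquad\div u=0,\\
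v(0)=v_0,\qquad\theta(0)=\theta_0 .
\end{cases}
\end{equation}
Here $\nabla_\h=(\partial_1,\partial_2)$, $v^\perp=(v^2,-v^1)$, $k_0,\kappa\in\R$, and the $\beta^n$ are independent Brownian motions. On $\Gamma=\Tor^2\times\{-h,0\}$ we impose
\begin{equation}\label{eq:bc}
\partial_3v=0,\qquad\partial_3\theta=0,\qquad w=0 .
\end{equation}

The \emph{deterministic} equations are globally well-posed in $H^1$ by results of Cao and Titi \cite{CT} and Kobelkov \cite{Ko}. Cao, Li and Titi \cite{CLT16,CLT17} showed that $\Delta$ can be replaced by the horizontal Laplacian if the data lie in $H^1\cap L^\infty$ and $\partial_3v_0\in L^m$ for some $m>2$; see also \cite{LTY}. Wang and Ziane \cite{WZ} treat heat diffusion along terrain-following surfaces, with full viscosity.

For the \emph{stochastic} equations, multiplicative noise was studied in \cite{DGTZ}, and small transport noise acting on the vertical average of $v$ in \cite{BS}. Our starting point is the theorem of Agresti, Hieber, Hussein and Saal \cite{AHHS}. It gives a unique global solution of \eqref{eq:intro} for $v_0\in H^1$ and $\theta_0\in L^2$, provided that $\phi^1_n,\phi^2_n,\gamma_n$ do not depend on $x_3$ and that $\phi$ and $\psi$ satisfy, for some $\nu_0<2$,
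\begin{equation}\label{eq:strict}
\textstyle\sum_n(\phi_n\cdot\xi)^2\le\nu_0|\xi|^2\qquad\text{for all }\xi\in\R^3 .
\end{equation}
Both hypotheses are kept in the extensions to non-isothermal turbulent pressure \cite{AHHS2} and to H\"older continuous noise \cite{Ag}. The closest degenerate result is due to Saal and Slav\'ik \cite{SS}. They consider horizontal viscosity and conductivity on a bounded cylinder. Their noise contains only horizontal derivatives and is subject to structural conditions, and their data have, among other properties, two vertical derivatives in $L^2$.

We show that \eqref{eq:strict} is needed only for \emph{horizontal} $\xi$, and that independence of $x_3$ is not needed. The following is a special case of Theorem \ref{t:global}.

\begin{maintheorem}[Simplified version]
Let $\phi,\psi,\gamma$ be progressively measurable, with $\phi,\psi$ uniformly bounded in $W^{2,\infty}(\Dom;\ell^2)$ and $\gamma$ in $W^{1,\infty}(\Dom;\ell^2)$, and let $\phi_n^3=\psi_n^3=0$ on $\Gamma$. Assume that, for some $\nu_0<2$,
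\begin{equation}\label{eq:sharp}
\sum_{n}(\phi_n\cdot\xi)^2\le2|\xi|^2\ \text{ for all }\xi\in\R^3,\qquad
\sum_{n}(\phi_n\cdot\xi)^2\le\nu_0|\xi|^2\ \text{ if }\xi_3=0,
\end{equation}
and that the same holds for $\psi$. Then \eqref{eq:intro}--\eqref{eq:bc} has a unique global solution for all $\mathscr F_0$-measurable $v_0\in\Ls^2$ and $\theta_0\in L^2$ with $\partial_3v_0,\partial_3\theta_0\in L^2$. For data in $H^1$, its paths lie in $L^\infty_{\rm loc}([0,\infty);H^1)$.

If $\sum_n(\psi_n\cdot\xi)^2\le\nu_0|\xi_\h|^2+2\xi_3^2$, then existence and uniqueness hold without the condition on $\partial_3\theta_0$.
\end{maintheorem}

Theorem \ref{t:global} allows variable viscosity and conductivity tensors, and hence Stratonovich noise. Theorem \ref{t:sharp} is a converse: for constant coefficients, the velocity obeys $H^1$-bounds that are uniform in an added viscosity if and only if the general form of \eqref{eq:sharp} holds. In particular, $\nu_0=2$ is not allowed.

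The result does not contain that of \cite{AHHS}. There the noise is rougher and need not be tangential, and lower order forces, a variable $\kappa$ and a Robin condition are admitted. Two bounded derivatives are the usual hypothesis already for linear degenerate equations \cite{GGK}. By Remark \ref{r:reg}, our $H^1$-bound would be false if the coefficients were only bounded in $W^{1,p}$, $p<\infty$.

Let us describe the proof. Condition \eqref{eq:sharp} gives dissipation along two vector fields $X=\nabla_\h+s\,\partial_3$. They need not commute, so a change of variables cannot make them horizontal. However, the stretching term in the equation for $\partial_3v$ is unchanged if $\nabla_\h$ is replaced by $X$. Depth-dependent noise couples the vertical average of $v$ to the other modes at leading order. Instead of this average we therefore estimate $\nabla_\h v$ in a vertical $H^{-2}$-norm, together with $v$ in $L^4$. This controls the pressures, which are two-dimensional as in \cite{CT}.

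We then follow the strategy of Cao, Li and Titi \cite{CLT16,CLT17}, who combine the bound $\|v\|_{L^q}\lesssim\sqrt q$ with a logarithmic Gronwall argument. It is remarked in \cite{SS} that such a bound seems out of reach for gradient noise. Using exponential moments we obtain the growth $\sqrt{q\log q}$, which suffices. Finally, the fields $X$ for $v$ and for $\theta$ are in general different. The resulting term is absorbed by a nonlinear change of the unknown $\theta$, as in Bernstein's method for gradient estimates.

\subsection*{Overview}
Section \ref{s:pre} contains notation and Section \ref{s:main} the results. The linear estimates are proved in Section \ref{s:lin}, global well-posedness in Section \ref{s:proof}, and the converse in Section \ref{s:sharp}. Section \ref{s:strat} deals with Stratonovich noise.

\section{Preliminaries}\label{s:pre}

\subsection{Notation and function spaces}
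Let $\Tor=\R/2\pi\mathbb Z$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$. Moreover,
\[
|f|_q(x_\h)=\|f(x_\h,\cdot)\|_{L^q(-h,0)},\qquad
\|f\|_{p,q}=\big\||f|_q\big\|_{L^p(\Tor^2)},\qquad
\II f=\int_{-h}^{x_3}f ,
\]
and $L^{p,q}$ is the space with norm $\|\cdot\|_{p,q}$. Derivatives of unknowns are abbreviated as $f_k=\partial_kf$ for $k=1,2,3$. The symbol $\phi\cdot\nabla f$ denotes the sequence $(\phi_n\cdot\nabla f)_n$. Norms of sequences include the $\ell^2$-norm, and products of two sequences are summed over $n$. A vector field $c$ is \emph{tangential} if $c^3=0$ on $\Gamma$.

Let $\q f$ be the gradient part, in the Helmholtz decomposition on $\Tor^2$, of the vertical average of $f\in L^2(\Dom;\R^2)$. Then $\q$ and $\p=\Id-\q$ are orthogonal projections. Set $\Ls^2=\p L^2$, $\Hs^1=\Ls^2\cap H^1$, $H^2_\n=\{f\in H^2:f_3|_\Gamma=0\}$ and $\Hs^2_\n=\Ls^2\cap H^2_\n$. Smooth functions are dense in these spaces, by expansion in eigenfunctions of the Neumann Laplacian $\Delta_\n$. We use this tacitly when integrating by parts.

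\subsection{Probabilistic notation}
The filtration $(\mathscr F_t)$ satisfies the usual conditions. For a continuous process $Y$ on a stochastic interval $[\sigma,\rho)$ we write $dY\preceq H\,dt$ if $dY=H'dt+dm$, where $H'\le H$ and $m$ is a local martingale. A family of random variables is $\OP$ if it is bounded in probability, uniformly over the family. Quantities attached to an empty interval are zero. We use the following standard form of Lenglart's inequality.

\begin{lemma}\label{l:gronwall}
Let $Y,D,f,g\ge0$ be progressive and locally integrable on $[\sigma,\rho)$, and let $dY\preceq(gY+f-D)dt$. Then for all $r,r'>0$,
\[
\P\Big(\sup_{\sigma\le t<\rho}e^{-\int_\sigma^tg}\Big(Y_t+\int_\sigma^tD\Big)>r\Big)
\le\frac{r'}r+\P\Big(Y_\sigma+\int_\sigma^\rho f>r'\Big).
\]
In particular, let $\int g=\OP$. If $Y_\sigma+\int f$ is $\OP$, or tends to zero in probability, then the same holds for $\sup Y+\int D$.
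\end{lemma}

\begin{proof}
The process $\mathcal Y$ under the supremum satisfies $d\mathcal Y\preceq f\,dt$. On $\{Y_\sigma\le r'\}$, stop it when $\mathcal Y$ exceeds $r$ or $Y_\sigma+\int f$ exceeds $r'$. After localization the stopped process has expectation at most $r'$. Now use Markov's inequality.
\end{proof}

\subsection{Reformulation of the primitive equations}
For $v\in\Hs^1$ put
\[
w(v)=-\div_\h\II v,\qquad B(v,f)=v\cdot\nabla_\h f+w(v)f_3,\qquad \Pi=\q[\phi\cdot\nabla v].
\]
The field $(v,w(v))$ is tangential and divergence free, and $\Pi_n=\nabla_\h\widetilde P_n$ is independent of $x_3$. We study
\begin{equation}\label{eq:PE}
\begin{aligned}
dv&=\p\big[\LL_vv+\TT v-B(v,v)+\kappa\nabla_\h\II\theta+k_0v^\perp\big]dt+\p[\phi\cdot\nabla v]\,d\beta,\\
d\theta&=\big[\LL_\theta\theta-B(v,\theta)\big]dt+\psi\cdot\nabla\theta\,d\beta,
\end{aligned}
\end{equation}
with Neumann conditions and data $(v_0,\theta_0)$. Here
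\[
\LL_vf=\div(a_v\nabla f)+b_v\cdot\nabla f,\qquad \TT v=\gamma\Pi-\lambda(\phi\cdot\nabla)\Pi,
\]
and $\LL_\theta$ is defined like $\LL_v$. System \eqref{eq:intro} is the case $a_v=a_\theta=\Id$, $b_v=b_\theta=0$, $\lambda=0$. Stratonovich noise leads to $\lambda=\frac12$.

\section{Global existence under degenerate parabolicity}\label{s:main}

\subsection{Main assumptions and definitions}

\begin{assumption}\label{ass}
All coefficients are progressively measurable functions of $(t,\omega,x)$, and $\lambda\in[0,\frac12]$. There are $M,\nu>0$ such that $|\kappa|+|k_0|+\|\gamma\|_{W^{1,\infty}(\ell^2)}\le M$ and such that $(a,b,\phi)=(a_v,b_v,\phi)$ satisfies the following for all $(t,\omega)$:
\begin{enumerate}[{\rm(1)}]
\item $a$ is symmetric and $\|a\|_{W^{2,\infty}}+\|b\|_{W^{2,\infty}}+\|\phi\|_{W^{2,\infty}(\ell^2)}\le M$;
\item $a^{13}=a^{23}=b^3=\phi_n^3=0$ on $\Gamma$;
\item the matrix $A=a-\frac12\sum_n\phi_n\otimes\phi_n$ satisfies
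\begin{equation}\label{eq:P}\tag{P}
A\xi\cdot\xi\ge0\ \text{ for all }\xi\in\R^3,\qquad A\xi\cdot\xi\ge\nu|\xi|^2\ \text{ if }\xi_3=0 .
\end{equation}
\end{enumerate}
The same holds for $(a_\theta,b_\theta,\psi)$. The two matrices $A$ are denoted by $A_v$ and $A_\theta$.
\end{assumption}

The data are always $\mathscr F_0$-measurable, with $v_0\in\Ls^2$ and $\partial_3v_0,\theta_0\in L^2$ a.s. We consider two settings.
\begin{itemize}
\item[(S)] $\partial_3\theta_0\in L^2$ a.s. In this setting we put $U=(v,\theta)$.
\item[(W)] $A_\theta\xi\cdot\xi\ge\nu|\xi_\h|^2$ for all $\xi\in\R^3$. In this setting we put $U=v$.
\end{itemize}

\begin{definition}\label{d:sol}
A progressive process $(v,\theta)$ in $\Ls^2\times L^2$ is a \emph{global solution} of \eqref{eq:PE} if the following hold a.s.\ for every $T$.
\begin{enumerate}[{\rm(1)}]
\item $U\in C([0,T];L^2)\cap L^2(0,T;H^1)$ and $U_3\in L^\infty(0,T;L^2)\cap L^4(0,T;L^{4,2})$.
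\item $\theta$ is weakly continuous in $L^2$, and $\nabla_\h\theta\in L^2(0,T;L^2)$.
\item The integrated form of \eqref{eq:PE} holds when tested with any $\chi\in C^\infty(\overline\Dom)$ with $\chi_3|_\Gamma=0$, and with $\p\chi=\chi$ in the first equation. Here
\begin{gather*}
(\LL f,\chi)=(f,\div(a\nabla\chi-b\chi)),\qquad (B(v,f),\chi)=-(f,B(v,\chi)),\\
(c\cdot\nabla f,\chi)=-(f,\div(c\chi))\quad\text{for }c=\phi_n,\psi_n .
\end{gather*}
\end{enumerate}
A solution is \emph{strong} if its paths are continuous in $H^1$ and locally square integrable in $H^2_\n$.
\end{definition}

\subsection{Statement of the main results}

\begin{theorem}[Global existence and uniqueness]\label{t:global}
Let Assumption \ref{ass} and {\rm(S)} or {\rm(W)} hold. Then \eqref{eq:PE} has a unique global solution. Moreover, for all $T,r>0$:
\begin{enumerate}[{\rm(1)}]
\item $\sup_{0<t\le T}t\|U(t)\|^2_{H^1}<\infty$ a.s., and the factor $t$ can be omitted if $U(0)\in H^1$ a.s.;
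\item\label{it:uniform} $\P(\sup_{t\le T}\|U(t)\|_{H^1}>R)\to0$ as $R\to\infty$, uniformly over all coefficients with given $M,\nu$ and all data with $\|U(0)\|_{H^1}+\|\theta_0\|\le r$.
\end{enumerate}
\end{theorem}

In particular, the bound in \eqref{it:uniform} is uniform in $\eps\in[0,1]$ if $a_v$ is replaced by $a_v+\eps\Id$. For constant coefficients this property characterizes \eqref{eq:P}.

\begin{theorem}[Necessity]\label{t:sharp}
Let $a_v$ and $\phi$ be constant and satisfy Assumption \ref{ass}{\rm(1)--(2)}, and let $b_v,\gamma,k_0,\theta$ vanish. Suppose that $A_v$ satisfies \eqref{eq:P} for no $\nu>0$. Then there are $\eps_j\to0^+$ and global strong solutions $v^j$ of the problems with $a_v+\eps_j\Id$, whose data are smooth, deterministic and bounded in $H^1$, such that
\[
\sup_{t\le T}\|v^j(t)\|_{H^1}\to\infty\qquad\text{a.s., for every }T>0 .
\]
\end{theorem}

We do not claim that \eqref{eq:P} is necessary at every point for variable coefficients, or that it is necessary for $A_\theta$.

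\begin{remark}\label{r:reg}
In \eqref{it:uniform}, the $W^{2,\infty}$-norms cannot be replaced by $W^{1,p}$-norms with $p<\infty$. Take $\eta\in C_c^\infty(\R)$ with $\eta(y)=y$ on $[-1,1]$. For large $j$ let $L=(\log j)^2$ and $\varphi(x_3)=Lj^{-1}\eta(j(x_3+h/2))$. Consider the single field $\phi_1=\varphi e_3$, with $a_v={\rm diag}(1,1,\varphi^2/2)$ and $b_v=-\frac12\varphi\varphi'e_3$. These coefficients are bounded in $W^{1,p}$ uniformly in $j$, and $A_v={\rm diag}(1,1,0)$. If $\Phi_r$ is the flow of $\varphi$, then $v=(\Phi_{\beta^1_t}(x_3),0)$, $\theta=0$ is the solution for $k_0=0$ and $v_0=(x_3,0)$. On $\{\beta_t^1>0\}$ we have $\|v_3(t)\|^2\gtrsim j^{-1}e^{L\beta^1_t}\to\infty$.
\end{remark}

\section{$L^2$-estimates for the linearized problem}\label{s:lin}

In this section $(t,\omega)$ is fixed, $(a,b,\phi)$ is either of the two triples, and constants depend only on $M,\nu,h$.

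\subsection{The dissipative directions}
Let $A_\h$ be the horizontal $2\times2$ block of $A$. Put $s=A_\h^{-1}(A^{13},A^{23})^{\rm T}$ and $\mu=A^{33}-A_\h s\cdot s$. Then
\begin{equation}\label{eq:schur}
A\xi\cdot\xi=A_\h(\xi_\h+s\xi_3)\cdot(\xi_\h+s\xi_3)+\mu\xi_3^2 .
\end{equation}
Thus $\mu\ge0$, $s|_\Gamma=0$, and $s,\mu$ are bounded in $W^{2,\infty}$. For the temperature in setting (W) we take $s=0$ instead, and we do not use \eqref{eq:schur}. Define
\[
X=\nabla_\h+s\,\partial_3,\qquad\|f\|_X^2=\|f\|^2+\|Xf\|^2,\qquad\|f\|_A^2=\|f\|^2+(A\nabla f,\nabla f).
\]
In all cases $A\nabla f\cdot\nabla f\ge\nu|Xf|^2$. When $A$ or $X$ is applied to an unknown or to one of its derivatives, it is the one belonging to that unknown.

If $c$ is tangential and Lipschitz, then $c\cdot\nabla=c_\h\cdot X+(c^3-c_\h\cdot s)\partial_3$, and the last coefficient vanishes on $\Gamma$. Integration by parts in $x_3$ gives
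\begin{gather}
\Big|\int_{-h}^0(c\cdot\nabla f)\chi\,dx_3\Big|\lesssim\|c\|_{W^{1,\infty}}\int_{-h}^0\big(|Xf||\chi|+|f||\chi|+|f||\chi_3|\big)dx_3,\label{eq:tang}\\
\nabla_\h\II f=\II\big(Xf+(\partial_3s)f\big)-sf,\qquad \int_\Dom Xf=-\int_\Dom(\partial_3s)f .\label{eq:I}
\end{gather}
Estimate \eqref{eq:tang} applies to $c=e_1,e_2$, and also to $\ell^2$-valued $c$ and $\chi$.

\begin{lemma}\label{l:aniso}
For $z\in\Hs^1$ and $f,\chi\in H^1$, with $f_3\in H^1$ where $f_3$ occurs and $f\in H^2$ in \eqref{eq:inf},
\begin{gather}
\big\||f|_2\big\|_{H^1(\Tor^2)}+\|\nabla_\h\II f\|\lesssim\|f\|_X,\qquad\|f\|_{4,2}^2\lesssim\|f\|\|f\|_X,\label{eq:lady}\\
\|Xf\|_{2,\infty}^2\lesssim\|f\|_X(\|f\|_X+\|f_3\|_X),\qquad
\|f\|^2_{4,\infty}\lesssim\|f\|_{4,2}(\|f\|_{4,2}+\|f_3\|_{4,2}),\label{eq:agmon}\\
\|f\|_{L^\infty}\lesssim\|f\|+\|\nabla f\|_X,\label{eq:inf}\\
|(B(z,f),\chi)|\lesssim\|z\|_{4,2}\big[(\|f\|_X+\|f_3\|_X)\|\chi\|_{4,2}+\|f_3\|_{4,2}\|\chi\|_X\big].\label{eq:tri}
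\end{gather}
\end{lemma}

\begin{proof}
Applying \eqref{eq:tang} to $f^2$ gives $|\nabla_\h|f|_2|\lesssim|Xf|_2+|f|_2$. Together with \eqref{eq:I} and Ladyzhenskaya's inequality on $\Tor^2$, this proves \eqref{eq:lady}. The bounds \eqref{eq:agmon} follow from $|f|_\infty^2\lesssim|f|_2(|f|_2+|f_3|_2)$.

For \eqref{eq:inf}, use $|f(x)|\lesssim\|f\|+\int|\nabla f(y)||x-y|^{-2}dy$. The vertical $L^2$-norm of the kernel is at most $C|x_\h-y_\h|^{-3/2}$, which lies in $L^{6/5}(\Tor^2)$. Moreover $\|\nabla f\|_{6,2}\lesssim\|\nabla f\|_X$ by \eqref{eq:lady}.

Finally, $B(z,f)=z\cdot Xf-(X\cdot\II z)f_3$. The first term contributes at most $\|z\|_{4,2}\|Xf\|_{2,\infty}\|\chi\|_{4,2}$. In the second we move $X$ onto $f_3\chi$ and use $|\II z|_\infty\lesssim|z|_2$.
\end{proof}

\subsection{Estimates in $L^2$ and $H^1$}

\begin{lemma}\label{l:lin}
For $f\in H^2_\n$ and $k=1,2,3$,
\begin{align}
2(\LL f,f)+\|\phi\cdot\nabla f\|^2&\le-\|f\|_A^2+C\|f\|^2,\label{eq:lin0}\\
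-2(\LL f,f_{kk})+\|\partial_k(\phi\cdot\nabla f)\|^2&\le-\|f_k\|_A^2+C\|f\|_{H^1}^2.\label{eq:lin1}
\end{align}
For $v\in\Hs^2_\n$ the same holds with $\LL_vv+\TT v$ and $\p[\phi\cdot\nabla v]$ in place of $\LL f$ and $\phi\cdot\nabla f$. In weak form, \eqref{eq:lin0} extends to $H^1$ and $\Hs^1$, respectively.
\end{lemma}

\begin{proof}
\emph{Step 1: The scalar case.} The left side of \eqref{eq:lin0} equals $-2(A\nabla f,\nabla f)-(f\div b,f)$.

In \eqref{eq:lin1} we integrate by parts twice. There are no boundary terms, because $f_3$ and $(a\nabla f)^3$ vanish on $\Gamma$. Up to $O(\|\nabla f\|^2)$ we obtain
\[
-2(A\nabla f_k,\nabla f_k)+\sum_{i,j}\int c^{ij}f_if_{jk},\qquad c^{ij}=-2\partial_ka^{ij}+2(\partial_k\phi^i)\phi^j .
\]
We have $2f_if_{jk}=\partial_j(f_if_k)+\partial_k(f_if_j)-\partial_i(f_jf_k)$. Hence, for any Lipschitz matrix $c$,
\begin{equation}\label{eq:total}
\Big|\sum_{i,j}\int c^{ij}f_if_{jk}\Big|\lesssim\|c\|_{W^{1,\infty}}\Big(\|\nabla f\|^2+\int_\Gamma|\nabla_\h f|^2\Big).
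\end{equation}
For $k\le2$ and our $c$ the boundary term is absent, since $c^{i3}=c^{3i}=0$ on $\Gamma$ for $i\le2$. For $k=3$ it is at most $2\|Xf\|_{2,\infty}^2\le\delta\|f_3\|_A^2+C_\delta\|f\|_{H^1}^2$ for any $\delta>0$, by \eqref{eq:agmon}. This proves both estimates, even with $-\frac32$ in place of $-1$.

\emph{Step 2: The turbulent pressure.} By \eqref{eq:tang}, $\|\Pi\|\lesssim\|v\|_X$ and $\|\partial_k\Pi\|\lesssim\|v_k\|_X+\|v\|_{H^1}$. The projection $\p$ lowers the left side of \eqref{eq:lin0} by $\|\Pi\|^2$, and that of \eqref{eq:lin1} by $\|\partial_k\Pi\|^2$. On the other hand,
\begin{align*}
2(\TT v,v)&=2\lambda\|\Pi\|^2+O(\|\Pi\|\|v\|),\\
-2(\TT v,v_{kk})&=2(\partial_k(\gamma\Pi),v_k)-2\lambda(\partial_k\phi_\h\cdot X\Pi,v_k)
+2\lambda(\partial_k\Pi,\phi\cdot\nabla v_k+v_k\div\phi)\\
&=2\lambda\|\partial_k\Pi\|^2+O\big(\|v\|_{H^1}(\|v_k\|_X+\|v\|_{H^1})\big).
\end{align*}
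Here we used $\nabla_\h\Pi=X\Pi$ and integrated $X$ by parts. Since $2\lambda\le1$, Young's inequality finishes the proof.
\end{proof}

\subsection{Estimates in negative vertical norms}
Let $m\in\{1,2\}$ and $\ell\in(0,1]$. For $\chi\in H^m(-h,0)$ put $J\chi=(\chi,\ell^m\partial_3^m\chi)$. For $f\in L^2(-h,0)$ define $R_mf\in H^m(-h,0)$ by
\[
\int f\chi\,dx_3=\int JR_mf\cdot J\chi\,dx_3\qquad\text{for all }\chi\in H^m(-h,0).
\]
With $\hat f=JR_mf$, the quantity $|f|_{-m}=|\hat f|_2$ is the norm dual to $|J\chi|_2$. On $\Dom$ we set $(f,f^*)_{-m}=(f,R_mf^*)$, with norm $\|\cdot\|_{-m}\le\|\cdot\|$. The operator $R_m$ is self-adjoint and $R_m1=1$, so it commutes with $\p$ and $\q$. Hence these projections are also orthogonal for $(\cdot,\cdot)_{-m}$, and $\|\q f\|\le\|f\|_{-m}$.

\begin{lemma}\label{l:neg2}
There is $\ell=\ell(M,\nu,h)$ such that for $v\in\Hs^2_\n$, with $Z=\|\nabla_\h v\|_{-2}^2$ and $D_Z=\|\nabla_\h^2v\|^2_{-2}$,
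\begin{gather}
-2(\LL_vv+\TT v,\Delta_\h v)_{-2}+\|\nabla_\h\p[\phi\cdot\nabla v]\|_{-2}^2\le-\nu D_Z+C\|v\|_A^2,\label{eq:neg2}\\
\|\Pi\|^2\lesssim Z+\|v\|^2,\qquad\|\Pi\|_{H^1}^2+\|\LL_vv\|_{-2}^2\lesssim D_Z+\|v\|_A^2.\label{eq:Pi}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: Vertical derivatives are of lower order.} By \eqref{eq:tang},
\begin{equation}\label{eq:minus1}
\|c\cdot\nabla f\|_{-1}\le C_\ell\|f\|_X\qquad\text{for tangential Lipschitz }c .
\end{equation}
Let $c\in W^{2,\infty}$ be tangential and $k\le2$. Then $\partial_kc$ is tangential, and $\|c^3\partial_3v_k\|_{-2}\le C_\ell\|v_k\|_{-1}$. Therefore
\begin{equation}\label{eq:lower}
\|\partial_k(c\cdot\nabla v)-c_\h\cdot\nabla_\h v_k\|_{-2}\le C_\ell\|v\|_A .
\end{equation}
This applies to $\phi$ and to the first two rows of $a$. For the third row, write
\[
(a\nabla v)^3=(A\nabla v)^3+\tfrac12\phi^3\phi\cdot\nabla v .
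\]
The left side vanishes on $\Gamma$, we have $\|A\nabla v\|\lesssim\|v\|_A$, and $\phi^3\phi$ is tangential. Thus $\|\partial_3(a\nabla v)^3+b\cdot\nabla v\|_{-2}\le C_\ell\|v\|_A$. Also $\|\phi^3v_3\|_{-2}\le C_\ell\|v\|$. Multiplication by $W^{2,\infty}$-functions is bounded for $\|\cdot\|_{-2}$, so \eqref{eq:Pi} follows for each fixed $\ell$.

\emph{Step 2: The horizontal part.} Since $\ell|\chi_3|_2\le C|J\chi|_2$, we have $|J(c\chi)-cJ\chi|_2\le C\ell|J\chi|_2$ for $c$ bounded in $W^{2,\infty}$, with $C$ independent of $\ell$. Hence
\begin{equation}\label{eq:garding}
(cf,f^*)_{-2}=(\hat f,J(cR_2f^*))=(c\hat f,\hat f^*)+O(\ell\|f\|_{-2}\|f^*\|_{-2}).
\end{equation}
This remains true if $c$ and one of $f,f^*$ are $\ell^2$-valued. Fix $k\le2$ and let $G=\phi_\h\cdot\nabla_\h v_k$. Taking $f^*=G$ in \eqref{eq:garding} gives
\[
\|G\|_{-2}\le\|\phi_\h\cdot\nabla_\h\hat v_k\|+C\ell D_Z^{1/2}\le CD_Z^{1/2}.
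\]
Write $\approx$ for equality up to an error $C\ell D_Z+C_\ell\|v\|_A(D_Z^{1/2}+\|v\|_A)$. Step 1, horizontal integration by parts and \eqref{eq:garding} give
\begin{align*}
-2(\LL_vv,v_{kk})_{-2}&\approx-2(a_\h\nabla_\h\hat v_k,\nabla_\h\hat v_k),\\
\|\partial_k\p[\phi\cdot\nabla v]\|^2_{-2}&\approx\|G\|_{-2}^2-\|\q G\|_{-2}^2,\\
-2(\TT v,v_{kk})_{-2}&\approx2\lambda\sum_{i\le2}(\phi^i\partial_k\Pi,v_{ik})_{-2}
\approx2\lambda(\partial_k\Pi,G)_{-2}\approx2\lambda\|\q G\|_{-2}^2 .
\end{align*}
Up to the error, the sum is at most $-2(A_\h\nabla_\h\hat v_k,\nabla_\h\hat v_k)\le-2\nu\|\nabla_\h v_k\|_{-2}^2$. Sum over $k$ and choose $\ell$ small.
\end{proof}

The next estimate is used only for differences of temperatures in setting (W). Negative norms serve a similar purpose for the Boussinesq system in \cite{LLT}. Let $\mathcal V=\{\zeta\in L^2:\nabla_\h\zeta\in L^2\}$. For smooth $\zeta,\zeta^*$ and $y=R_1\zeta^*$ we have $y_3|_\Gamma=0$, and in the sense of Definition \ref{d:sol},
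\[
(\LL\zeta,y)=-(\nabla_\h\zeta,(a\nabla y)_\h)+(\zeta,\partial_3(a\nabla y)^3-\div(by)).
\]
This form extends continuously to $\mathcal V\times\mathcal V$. Also $\|\psi\cdot\nabla\zeta\|_{-1}\le C_\ell\|\zeta\|_{\mathcal V}$.

\begin{lemma}\label{l:neg1}
In setting {\rm(W)} there is $\ell=\ell(M,\nu,h)$ such that for all $\zeta\in\mathcal V$,
\[
2(\LL_\theta\zeta,R_1\zeta)+\|\psi\cdot\nabla\zeta\|_{-1}^2\le-\nu\|\nabla_\h\zeta\|_{-1}^2+C\|\zeta\|_{-1}^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\zeta$ is smooth. With $y=R_1\zeta$ we have $\zeta=y-\ell^2y_{33}$ and $\hat\zeta=(y,\ell y_3)$. Let $n_0=\|\hat\zeta\|$ and $n_1=\|\nabla_\h\hat\zeta\|$, so that $\|\nabla y\|\le n_1+n_0/\ell$. Let $E$ denote any term bounded by $C(\ell n_1+n_0)(n_1+n_0)$, with $C$ independent of $\ell$. Integration by parts in $x_3$ and \eqref{eq:total} give
\[
(a\nabla\zeta,\nabla y)=(a\nabla\hat\zeta,\nabla\hat\zeta)+\ell^2((\partial_3a)\nabla y,\nabla y_3)=(a\nabla\hat\zeta,\nabla\hat\zeta)+E,
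\]
since $\int_\Gamma|\nabla_\h y|^2\lesssim n_1^2/\ell$. For tangential $c\in W^{2,\infty}$, two integrations by parts give
\[
(c\cdot\nabla\zeta,\chi)=\big(c\cdot\nabla y+\ell^2\partial_3c_\h\cdot\nabla_\h y_3-\ell^2(\partial_3^2c^3)y_3,\chi\big)
+\ell^2\big(c\cdot\nabla y_3-(\partial_3c^3)y_3,\chi_3\big).
\]
With $c=b$ and $\chi=y$ this shows $(b\cdot\nabla\zeta,y)=E$. With $c=\psi$ it shows
\[
\|\psi\cdot\nabla\zeta\|_{-1}^2\le\|\psi\cdot\nabla y\|^2+\ell^2\|\psi\cdot\nabla y_3-(\partial_3\psi^3)y_3\|^2+E
=\|\psi\cdot\nabla\hat\zeta\|^2+E,
\]
because the mixed term $\ell^2\int(\partial_3\psi^3)\psi\cdot\nabla(y_3^2)$ is $O(n_0^2)$. So the left side of the assertion is at most $-2(A\nabla\hat\zeta,\nabla\hat\zeta)+E\le-2\nu n_1^2+E$. Choose $\ell$ small.
\end{proof}

From now on $\ell$ is fixed so small that both lemmas apply.

\section{Proof of Theorem \ref{t:global}}\label{s:proof}

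We call a problem \emph{regular} if $(v_0,\theta_0)\in\Hs^1\times H^1$ a.s.\ and $A_v,A_\theta\ge\eps\Id$ for some constant $\eps>0$. For such problems we use \cite[Theorem 3.3]{AV}, in the following special case. Let $V\subset H\subset V^*$ be a Gelfand triple of Hilbert spaces. Consider a stochastic evolution equation whose linear part is bounded and coercive, and whose nonlinearity is a bounded bilinear map on $[V^*,V]_{3/4}$ with values in $V^*$. Then for $\mathscr F_0$-measurable data in $H$ there is a unique maximal solution in $C([0,\tau);H)\cap L^2_{\rm loc}([0,\tau);V)$. Almost surely on $\{\tau<\infty\}$, its norm in $L^\infty(0,\tau;H)\cap L^2(0,\tau;V)$ is infinite.

We take $V=\Hs^2_\n\times H^2_\n$, $H=\Hs^1\times H^1$ and $V^*=\Ls^2\times L^2$. For regular problems, coercivity follows from Lemma \ref{l:lin}. Moreover,
\[
\|B(v,f)\|\le\|(v,w(v))\|_{4,\infty}\|\nabla f\|_{4,2}\lesssim\|v\|_{H^{3/2}}\|f\|_{H^{3/2}},
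\]
as in \cite[Subsection 5.1]{AHHS}. So every regular problem has a maximal strong solution. Put
\begin{align*}
N&=1+\|U\|^2+\|U_3\|^2,& D&=\|U\|_A^2+\|U_3\|_A^2,\\
N_\h&=\|\nabla_\h U\|^2,& D_\h&=\|\nabla_\h U\|_A^2 .
\end{align*}

\begin{proposition}[Energy estimate]\label{p:energy}
Consider a family of regular problems satisfying Assumption \ref{ass} and {\rm(S)} or {\rm(W)} with common $M,\nu$, but with no common lower bound for $\eps$. Suppose that $\|\theta_0\|+\|U_3(0)\|=\OP$ and that the laws of $U(0)$ are tight in $L^2$. Then $\tau=\infty$ a.s., and for each $T$,
\[
\sup_{t\le T}\big(\|\theta\|^2+N+tN_\h\big)+\int_0^T\big(\|\nabla_\h\theta\|^2+D+N_\h\big)dt=\OP .
\]
If in addition $N_\h(0)=\OP$, then $\sup_{t\le T}N_\h=\OP$.
\end{proposition}

The proof occupies Subsections \ref{ss:L2}--\ref{ss:vert}. Fix $T$ and let $\tau_T=\tau\wedge T$. Every regular problem falls under (S). So, although we treat the two settings together, we may use $\tau=\infty$ in (W). The letter $g$ denotes a nonnegative progressive process whose integral over the time interval considered is $\OP$. It may change from line to line.

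\subsection{An $L^2$-energy estimate}\label{ss:L2}

\begin{lemma}\label{l:L2}
On $[0,\tau_T)$ we have $\sup(\|v\|^2+\|\theta\|^2)+\int(\|v\|_A^2+\|\theta\|_A^2)=\OP$. Moreover, $\int_0^{t\wedge\tau_T}\|U\|_A^2\to0$ in probability as $t\downarrow0$, uniformly over the family.
\end{lemma}

\begin{proof}
It\^o's formula, $(B(v,f),f)=0$, \eqref{eq:lin0} and \eqref{eq:lady} give
\[
d\|v\|^2\preceq\big(-\|v\|_A^2+C\|v\|^2+C\|v\|\|\theta\|_A\big)dt,\qquad
d\|\theta\|^2\preceq\big(-\|\theta\|_A^2+C\|\theta\|^2\big)dt .
\]
The first claim follows from Lemma \ref{l:gronwall}.

Let $\chi^m$ be the projection of $U(0)$ onto the eigenspaces of $-\Delta_\n$ with eigenvalues at most $m$. By tightness, $\|U(0)-\chi^m\|\to0$ in probability as $m\to\infty$, uniformly. Since $\|w(v)\|+\|\Pi\|\lesssim\|v\|_A$, the drift of $(U,\chi^m)$ is bounded by $C_m\|U(0)\|(1+\|U\|)(\|v\|_A+\|\theta\|_A)$. Hence
\[
d\|U-\chi^m\|^2\preceq(f^m-\|U\|_A^2)dt,\qquad\|f^m\|_{L^2(0,\tau_T)}=\OP\ \text{ for each }m .
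\]
Apply Lemma \ref{l:gronwall} on $[0,t\wedge\tau_T)$, choosing first $m$ large and then $t$ small.
\end{proof}

\subsection{Short time estimates}\label{ss:short}
Let $f$ be $v$ or, in setting (S), $\theta$. Integration by parts gives $(B(v,f),f_{kk})=-\NN_k(f)$, where
\[
\NN_k(f)=(B(v_k,f),f_k)\quad(k\le2),\qquad\NN_3(f)=\big(v_3\cdot Xf-(X\cdot v)f_3,\,f_3\big).
\]
In $\NN_3$ the two terms containing $s$ cancel, so the formula holds with the field $X$ belonging to $f$. Moving $X$ off $v$ in the second term gives
\begin{equation}\label{eq:N3}
|\NN_3(f)|\le|(v_3\cdot Xf,f_3)|+C\big\||v|f_3\big\|\,\|f_3\|_X .
\end{equation}
Next, $\|v_{kk}\|_{-1}\lesssim\|v_k\|_X$, by \eqref{eq:minus1} for $k\le2$ and by the boundary condition for $k=3$. Thus $|(\nabla_\h\II\theta,v_{kk})|\lesssim\|\nabla_\h\theta\|\|v_k\|_X$. In both settings, Lemma \ref{l:L2} gives
\begin{equation}\label{eq:H1}
\|U\|_{H^1}^2+\|\nabla_\h\theta\|^2\le g+C\|U_3\|^2 .
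\end{equation}
It\^o's formula and \eqref{eq:lin1} now yield
\begin{equation}\label{eq:dk}
d\|f_k\|^2\preceq\big(-\tfrac12\|f_k\|_A^2+g+C\|U_3\|^2+2|\NN_k(f)|\big)dt,\qquad k=1,2,3 .
\end{equation}

\begin{lemma}\label{l:hor}
Let $\rho\le\tau_T$ be stopping times such that $\sup N+\int D=\OP$ on $[0,\rho)$. Then $\sup tN_\h+\int(tD_\h+N_\h)=\OP$ on $[0,\rho)$. The factors $t$ can be omitted if $N_\h(0)=\OP$. Moreover, $\rho<\tau$ a.s.
\end{lemma}

\begin{proof}
For $k\le2$, \eqref{eq:tri} and \eqref{eq:lady} give
\[
|\NN_k(f)|\lesssim(N_\h D_\h D)^{1/2}+(NDN_\h)^{1/4}D_\h^{3/4}.
\]
Hence $dN_\h\preceq(-\frac14D_\h+gN_\h+g)dt$ on $[0,\rho)$. Also $\int N_\h=\OP$ by \eqref{eq:H1}. Apply Lemma \ref{l:gronwall} to $tN_\h$ or to $N_\h$. For a single regular problem, the estimate without the factor $t$ shows that the norm of $U$ in $L^\infty(0,\rho;H^1)\cap L^2(0,\rho;H^2)$ is a.s.\ finite. In (S) the blow-up criterion gives $\rho<\tau$, and in (W) we have $\tau=\infty$.
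\end{proof}

As in \cite{LTY}, we restart the estimates at a time at which the solution is bounded.

\begin{lemma}\label{l:start}
For every $\delta>0$ there are $K\ge1$ and stopping times $\sigma\le\tau_T$ such that $\P(\sigma<\tau_T)\ge1-\delta$ and, on $\{\sigma<\tau_T\}$,
\[
\|U(\sigma)\|_{L^\infty}+\|U(\sigma)\|_{H^1}\le K,\qquad\sup_{t\le\sigma}N+\int_0^\sigma D=\OP .
\]
\end{lemma}

\begin{proof}
Let $g_0=1+\|U\|_A^2$. By \eqref{eq:N3}, \eqref{eq:lady} and \eqref{eq:agmon},
\begin{align*}
|\NN_3(f)|&\lesssim\big(\|v_3\|_{4,2}\|Xf\|_{2,\infty}+\|v\|_{4,\infty}\|f_3\|_X\big)\|f_3\|_{4,2}\\
&\lesssim g_0^{1/4}N^{1/2}D^{3/4}+g_0^{1/8}N^{1/2}D^{7/8}.
\end{align*}
Thus $dN\preceq(-\frac14D+(g+Cg_0N^3)N)dt$. Let $\rho$ be the minimum of $\tau_T$ and the first time at which $\int_0^tg_0N^3=1$. By Lemma \ref{l:gronwall}, $\rho$ satisfies the hypothesis of Lemma \ref{l:hor}. In particular $\rho<\tau$, so on $\{\rho<T\}$ we have $\int_0^\rho g_0\ge(\sup_{t<\rho}N)^{-3}$. The second part of Lemma \ref{l:L2} then shows $1/\rho=\OP$.

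Put $W=\|U\|_{L^\infty}+\|U\|_{H^1}$. By \eqref{eq:inf} and Lemma \ref{l:hor}, $\int_0^\rho tW^2dt=\OP$. Let $\sigma$ be the first $t<\rho$ with $W(t)\le K$, and let $\sigma=\tau_T$ if there is none. The first such time exists because $\{W\le K\}$ is closed in $H^1$. On $\{\sigma=\tau_T\}$ we have $\int_0^\rho tW^2dt\ge K^2\rho^2/2$. For large $K$ this event has probability at most $\delta$.
\end{proof}

Until the end of Subsection \ref{ss:vert} we fix $K$ and $\sigma$ and work on $[\sigma,\tau_T)$. Constants may depend on $K$.

\subsection{An intermediate estimate}
Consider a scalar process $\eta$ with the regularity of a strong solution such that
\[
d\eta=[\LL\eta-B(v,\eta)+f]dt+[\phi\cdot\nabla\eta-p]d\beta .
\]
Here $f\in L^2_tL^2$ and $p\in L^2_tH^1(\ell^2)$ locally in time, and $p$ is independent of $x_3$. Let $\varphi\ge0$ be convex and $C^2$ with bounded $\varphi''$. By It\^o's formula, the drift of $\int\varphi(\eta)$ is
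\[
\int\Big(-\varphi''A\nabla\eta\cdot\nabla\eta-\varphi\div b+\varphi'f-p\,\phi\cdot\nabla[\varphi'(\eta)]+\tfrac12\varphi''|p|^2\Big).
\]
By \eqref{eq:tang} the fourth term is at most $C\int|p|(\varphi''|X\eta|+|\varphi'|)$. Therefore
\begin{equation}\label{eq:convex}
d\int\varphi(\eta)\preceq\int\Big(-\frac\nu2\varphi''|X\eta|^2+C\big(\varphi+|\varphi'|(|f|+|p|)+\varphi''|p|^2\big)\Big)dx\,dt .
\end{equation}
By truncation and $H^1\subset L^6$, this also holds for $\varphi(y)=y^4$.

In (S), apply \eqref{eq:convex} to $\theta$ with a function $\varphi$ that vanishes exactly on $[-K,K]$. Lemma \ref{l:gronwall} gives $|\theta|\le K$. By \eqref{eq:I} we therefore have $\|\nabla_\h\II\theta\|_{2,\infty}^2\le g$ in both settings.

To remove the Coriolis force, let $e(t)$ be one of eight equally spaced unit vectors in $\R^2$ that rotate according to $\dot e=k_0e^\perp$. Then \eqref{eq:convex} applies to $\eta=e\cdot v$, with $p=e\cdot\Pi$ and
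\[
f=e\cdot\big(\p[\kappa\nabla_\h\II\theta+\TT v]-\q[\LL_vv-B(v,v)+k_0v^\perp]\big).
\]
Let $Y=\|v\|_{L^4}^4$ and $D_Y=Y+\||v||Xv|\|^2$, and let $Z,D_Z$ be as in Lemma \ref{l:neg2}. We have $B(v,v)=\div_\h(v\otimes v)+\partial_3(wv)$. The operator $\q$ annihilates the second term, and by \eqref{eq:minus1},
\begin{equation}\label{eq:vv}
\|\div_\h(v\otimes v)\|_{-1}^2\lesssim D_Y .
\end{equation}
Together with \eqref{eq:Pi} this shows that $|f|+|p|\le F(t,x_\h)$, where
\begin{equation}\label{eq:F}
\|F\|^2+\|\Pi\|_{H^1}^2\le C(D_Y+D_Z)+g .
\end{equation}

\begin{lemma}[An intermediate estimate]\label{l:inter}
$\sup(Y+Z)+\int(D_Y+D_Z)=\OP$. Consequently, $\sup\|\Pi\|+\int(\|F\|^2+\|\Pi\|_{H^1}^2)=\OP$.
\end{lemma}

\begin{proof}
\emph{Step 1: Estimate for $Y$.} The sum over the eight vectors satisfies $\sum_e(e\cdot v)^2(e\cdot\xi)^2=|v|^2|\xi|^2+2(v\cdot\xi)^2$. So \eqref{eq:convex} with $\varphi(y)=y^4$ gives, for some $c_1>0$,
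\[
dY\preceq\Big(-2c_1D_Y+CY+C\int\big(F|v|^3+|\Pi|^2|v|^2\big)\Big)dt .
\]
By \eqref{eq:lady}, $\||v|^2\|_{4,2}\lesssim(YD_Y)^{1/4}$. Hence the integral is at most
\[
C\|F\|\|v\|_{4,2}(YD_Y)^{1/4}+C\|\Pi\|\|\Pi\|_{H^1}\|v\|_{4,2}^2 .
\]
Lemma \ref{l:L2} gives $\|v\|_{4,2}^4\le g$. With \eqref{eq:F}, \eqref{eq:Pi} and Young's inequality we get, for every $\delta>0$,
\begin{equation}\label{eq:Y}
dY\preceq\big(-c_1D_Y+\delta D_Z+C_\delta\,g\,(1+Y+Z)\big)dt .
\end{equation}

\emph{Step 2: Estimate for $Z$.} It\^o's formula and \eqref{eq:neg2} give
\[
dZ\preceq\big(-\tfrac\nu2D_Z+C\|B(v,v)\|_{-2}^2+g\big)dt .
\]
In view of \eqref{eq:vv}, it remains to bound $|\partial_3(wv)|_{-2}\lesssim|w|_2|v|_2$. By \eqref{eq:I}, the function $\chi=\II(w-s\cdot v)$ satisfies $|J\chi|_2\lesssim|Xv|_2+|v|_2$, where $m=2$. Since $w$ vanishes on $\Gamma$, we have $\int w\chi_3\,dx_3=\int\chi\div_\h v\,dx_3$. Therefore
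\[
|w|_2^2\lesssim|\nabla_\h v|_{-2}(|Xv|_2+|v|_2)+|v|_2^2 .
\]
By the inequalities of Ladyzhenskaya and Poincar\'e, the $L^4(\Tor^2)$-norm of $|\nabla_\h v|_{-2}$ is at most $C(ZD_Z)^{1/4}$. Thus
\[
\|\partial_3(wv)\|_{-2}^2\lesssim\|v\|_A(ZD_Z)^{1/4}(YD_Y)^{1/4}+Y .
\]
By Young's inequality, for some $C_1$,
\begin{equation}\label{eq:Z}
dZ\preceq\big(-\tfrac\nu4D_Z+C_1D_Y+g\,(1+Y+Z)\big)dt .
\end{equation}

\emph{Step 3: Conclusion.} Take $\delta=c_1\nu/(16C_1)$ in \eqref{eq:Y} and apply Lemma \ref{l:gronwall} to $Y+\frac{c_1}{2C_1}Z$. The last claim follows from \eqref{eq:Pi} and \eqref{eq:F}.
\end{proof}

\subsection{Exponential moments}

\begin{lemma}\label{l:exp}
Let $\Lambda(t)\in[0,\infty]$ be the smallest number such that
\[
\int_\Dom e^{j|v(t)|/2}dx\le e^{\Lambda(t)j^2\log j}\qquad\text{for all integers }j\ge2 .
\]
Then $\sup\Lambda=\OP$.
\end{lemma}

\begin{proof}
Let $E_R(y)=e^y$ for $y\le R$, continued for $y>R$ by its second order Taylor polynomial at $R$. Then $E_R$ increases to $\exp$ as $R\to\infty$. The function $\varphi(y)=E_R(jy)$ satisfies
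\[
0<\varphi'\le j\varphi,\qquad0<\varphi''\le j^2\varphi,\qquad(\varphi')^2\le2\varphi\varphi'' .
\]
Let $\eta=e\cdot v$ and $\Psi=|\sqrt{\varphi(\eta)}|_2$, a function on $\Tor^2$. By \eqref{eq:lady}, $\|\Psi\|_{H^1}^2\lesssim\int(\varphi+\varphi''|X\eta|^2)$. So \eqref{eq:convex} gives, for some $c>0$,
\[
d\|\Psi\|^2\preceq\Big(-c\|\Psi\|_{H^1}^2+C\int_{\Tor^2}(1+jF+j^2|\Pi|^2)\Psi^2\Big)dt .
\]
By Ladyzhenskaya's inequality, $Cj\int F\Psi^2\le\frac c2\|\Psi\|_{H^1}^2+Cj^2\|F\|^2\|\Psi\|^2$.

For the last term let $r=2+\log j$ and $r'=r/(r-1)$. We use the inequality
\[
\|f\|_{L^{2r}(\Tor^2)}^2\le Cr\|f\|^{2/r}\|f\|_{H^1}^{2/r'},
\]
where $C$ is independent of $r$ (see \cite{Oz}). With interpolation for $\Psi$ between $L^2$ and $L^4$, it gives
\begin{align*}
Cj^2\int|\Pi|^2\Psi^2&\le Cj^2r\|\Pi\|^{2/r}\|\Pi\|_{H^1}^{2/r'}\|\Psi\|^{2/r'}\|\Psi\|_{H^1}^{2/r}\\
&\le\tfrac c2\|\Psi\|_{H^1}^2+C(j^2r)^{r'}(1+\|\Pi\|^2)\|\Pi\|_{H^1}^2\|\Psi\|^2 .
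\end{align*}
Here $(j^2r)^{r'}\lesssim j^2\log j$. By Lemma \ref{l:inter},
\[
d\|\Psi\|^2\preceq(j^2\log j)\,g\,\|\Psi\|^2dt,
\]
with $g$ independent of $j$, $R$ and $e$. At time $\sigma$ we have $\|\Psi\|^2\le|\Dom|e^{jK}$. Apply Lemma \ref{l:gronwall} and let $R\to\infty$. For any $L>0$, outside an event of probability $8\sum_{j\ge2}e^{-jL}$, we obtain
\[
\int_\Dom\exp\big(j\,e(t)\cdot v(t)\big)dx\le|\Dom|\exp\Big(j(K+L)+j^2\log j\int_\sigma^{\tau_T}g\Big)
\]
for all $t$, $j$ and $e$. Since $|v|/2\le\max_ee\cdot v$, the claim follows.
\end{proof}

\subsection{Vertical derivatives and proof of Proposition \ref{p:energy}}\label{ss:vert}

\begin{lemma}\label{l:vert}
On $[\sigma,\tau_T)$ we have $\sup N+\int D=\OP$.
\end{lemma}

\begin{proof}
In setting (W), Step 1 and all terms involving $\Theta$ or $\mathcal B$ are omitted.

\emph{Step 1: A change of the temperature variable.} Let $\Phi(y)=\int_0^ye^{-r^2/2}dr$ and
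\[
\Theta=\Phi^{-1}\big(\Phi(c_0)\theta/K\big),
\]
where $c_0\in(0,1]$ is chosen below. Then $|\Theta|\le c_0$, and $|\Theta_k|$ is comparable to $|\theta_k|$. By It\^o's formula,
\[
d\Theta=[\LL_\theta\Theta-B(v,\Theta)-\Theta Q]dt+\psi\cdot\nabla\Theta\,d\beta,\qquad Q=A\nabla\Theta\cdot\nabla\Theta .
\]
Since $\|\nabla\theta\|_{L^4}^2\lesssim\|\theta\|_{L^\infty}\|\theta\|_{H^2}$, we have $\Theta\in L^2_tH^2_\n$ and $Q\in L^2_tL^2$ locally in time. So we may apply It\^o's formula to $\|\Theta_3\|^2$. With $\mathcal B=\int Q\Theta_3^2$, the additional drift is
\[
2(\Theta Q,\Theta_{33})=-2\mathcal B-2\int\Theta\Theta_3\big(2A\nabla\Theta\cdot\nabla\Theta_3+(\partial_3A)\nabla\Theta\cdot\nabla\Theta\big).
\]
We claim that, with $C$ independent of $c_0$,
\begin{equation}\label{eq:bern}
2(\Theta Q,\Theta_{33})\le-2\mathcal B+Cc_0\mathcal B^{1/2}\big(\|\Theta_3\|_A+\|\Theta\|_{H^1}\big).
\end{equation}
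For the term with $\nabla\Theta_3$ this is the Cauchy--Schwarz inequality. By \eqref{eq:schur},
\[
|(\partial_3A)\nabla\Theta\cdot\nabla\Theta|\le C|X\Theta||\nabla\Theta|+|\partial_3\mu|\Theta_3^2,
\]
so it remains to bound $\int|\partial_3\mu||\Theta_3|^3$.

We use a one-sided form of Glaeser's inequality. For $x_3\le-h/3$ and $0<r\le h/3$, Taylor's formula gives $0\le\mu+r\partial_3\mu+Cr^2$. Optimizing in $r$ gives $\partial_3\mu\ge-C\sqrt\mu$ there. In the same way, $\partial_3\mu\le C\sqrt\mu$ for $x_3\ge-2h/3$. Let $\varsigma(x_3)\in[-1,1]$ be smooth, equal to $1$ on the lower third of $(-h,0)$ and to $-1$ on the upper third. Then $|\partial_3\mu|\le\varsigma\partial_3\mu+C\sqrt\mu$. We integrate by parts, using $\Theta_3|_\Gamma=0$, and then use \eqref{eq:schur}:
\[
\int|\partial_3\mu||\Theta_3|^3\lesssim\int\big(\mu\Theta_3^2|\Theta_{33}|+\sqrt\mu\,|\Theta_3|^3\big)\lesssim\mathcal B^{1/2}\|\Theta_3\|_A .
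\]
This proves \eqref{eq:bern}.

The term $\mathcal B$ controls the first term in \eqref{eq:N3}, since $|(v_3\cdot X\Theta,\Theta_3)|\lesssim\|v_3\|\mathcal B^{1/2}$. For small $c_0$, \eqref{eq:lin1} and \eqref{eq:H1} therefore give
\begin{equation}\label{eq:Theta}
d\|\Theta_3\|^2\preceq\Big(-\tfrac12\|\Theta_3\|_A^2-\mathcal B+g+C\|U_3\|^2+C\big\||v|\Theta_3\big\|\|\Theta_3\|_X\Big)dt .
\end{equation}

\emph{Step 2: A logarithmic estimate.} Put
\[
\MM=e^{16}+\|v_3\|^2+\|\Theta_3\|^2,\qquad q=\log\MM,\qquad j=\big\lceil\sqrt{q/\log q}\,\big\rceil .
\]
Then $2\le j\le q$ and $j^2\log j\le4q$. By the definition of $\Lambda$,
\[
\int_{\Tor^2}e^{j|v|_\infty/4}dx_\h\le\int_\Dom e^{j|v|/4}\Big(\frac1h+\frac j4|v_3|\Big)dx\lesssim q\,e^{4\Lambda q}\MM .
\]
Since $y^q\le(4q/j)^qe^{jy/4}$ for $y\ge0$, we get $\|v\|_{q,\infty}\lesssim e^{4\Lambda}\sqrt{q\log q}$. Next we use H\"older's inequality, interpolation between $L^{2,2}$ and $L^{4,2}$, and \eqref{eq:lady}. For $f\in H^1$ and $\delta>0$ this gives
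\begin{equation}\label{eq:log}
\big\||v|f\big\|\|f\|_X\le C\|v\|_{q,\infty}\|f\|^{1-2/q}\|f\|_X^{1+2/q}
\le\delta\|f\|_A^2+C_\delta e^{10\Lambda}(q\log q)\|f\|^2 .
\end{equation}
Here we used that $(q\log q)^{2/(q-2)}$ is bounded.

\emph{Step 3: Conclusion.} For $f=v$ we can also move $X$ off $v$ in the first term of \eqref{eq:N3}. Hence $|\NN_3(v)|\lesssim\||v|v_3\|\|v_3\|_X$. Let $\mathcal D=\|v_3\|_A^2+\|\Theta_3\|_A^2+\mathcal B$. By \eqref{eq:dk}, \eqref{eq:Theta} and \eqref{eq:log},
\begin{equation}\label{eq:osgood}
d\MM\preceq\big(-\tfrac14\mathcal D+g+Ce^{10\Lambda}\MM\log\MM\,\log\log\MM\big)dt .
\end{equation}
Since $\log\log$ is concave and increasing, It\^o's formula gives
\[
d\log\log\MM\preceq\big(g+Ce^{10\Lambda}\log\log\MM\big)dt .
\]
Lemmas \ref{l:gronwall} and \ref{l:exp} show $\sup\MM=\OP$. Lemma \ref{l:gronwall} applied to \eqref{eq:osgood} then gives $\int\mathcal D=\OP$. Finally, $\nabla\theta_3$ is a bounded multiple of $\nabla\Theta_3-\Theta\Theta_3\nabla\Theta$, so $\|\theta_3\|_A^2\lesssim\mathcal D$ in (S). Together with Lemma \ref{l:L2} this proves the claim.
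\end{proof}

\begin{proof}[Proof of Proposition \ref{p:energy}]
Since $\delta$ in Lemma \ref{l:start} is arbitrary, Lemma \ref{l:vert} gives $\sup N+\int D=\OP$ on $[0,\tau_T)$. Lemma \ref{l:hor} with $\rho=\tau_T$ gives $\tau>T$ a.s.\ and the bounds for $N_\h$. The remaining bounds follow from Lemma \ref{l:L2} and \eqref{eq:H1}.
\end{proof}

\subsection{Uniqueness and passage to the limit}
For $\eps\in[0,1]$, the \emph{$\eps$-problem} is \eqref{eq:PE} with $a_v+\eps\Id$ and $a_\theta+\eps\Id$. For $\eps>0$ let $(v^\eps,\theta^\eps)$ be its strong solution with data $(1-\eps\Delta_\n)^{-1}(v_0,\theta_0)$. Proposition \ref{p:energy} applies to this family. From now on $A$ and $X$ refer to $\eps=0$. The bounds of the proposition remain valid, since $A\le A+\eps\Id$. By \eqref{eq:lady}, all norms in Definition \ref{d:sol} are $\OP$ for this family.

Let $\mathcal H=L^2$ in (S). In (W), let $\mathcal H$ be the completion of $L^2$ for $\|\cdot\|_{-1}$.

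\begin{lemma}\label{l:stab}
Consider a sequence of pairs $0\le\eps'\le\eps$ with $\eps\to0^+$. Let $(v',\theta')$ be global solutions of the $\eps'$-problems, whose norms in Definition \ref{d:sol} are $\OP$ and whose data tend to $(v_0,\theta_0)$ in $L^2$ in probability. Then $(v'-v^\eps,\theta'-\theta^\eps)\to0$ in probability in $C([0,T];\Ls^2\times\mathcal H)$.
\end{lemma}

\begin{proof}
Write $(v,\theta)$ for $(v^\eps,\theta^\eps)$. Put $z=v'-v$, $\zeta=\theta'-\theta$ and $\mathcal Y=\|z\|^2+\|\zeta\|_{\mathcal H}^2$.

We use It\^o's formula for the squared norm in the following form \cite{GS}. It holds for a process in $L^2_tV_1\cap L^4_tV_2$ with drift in $L^2_tV_1^*+L^{4/3}_tV_2^*$ and a martingale part in the pivot Hilbert space. We take $V_1=H^1$ (or $\mathcal V$, for $\zeta$ in (W)) and $V_2=L^{4,2}$, both intersected with $\Ls^2$ for $z$. The linear drift terms lie in $L^2_tV_1^*$. For the nonlinear terms, the hypothesis follows from Definition \ref{d:sol} and
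\begin{gather*}
\|B(v',f)\|_{4/3,2}\lesssim\|v'\|_{4,\infty}\|\nabla f\|+\|v'\|_{H^1}\|f_3\|_{4,2},\\
|(\theta',B(v',R_1\chi))|\lesssim\|\theta'\|_{4,2}\big(\|v'\|_{4,2}\|\chi\|_{\mathcal V}+\|v'\|_{H^1}\|\chi\|_{4,2}\big).
\end{gather*}
We write the equations for $(z,\zeta)$ with the operators of the $\eps'$-problem. This leaves the source $(\eps'-\eps)\Delta(v,\theta)$.

\emph{Step 1: Setting {\rm(S)}.} Let $\mathcal D=\|z\|_A^2+\|\zeta\|_A^2$. We have
\[
B(v',U')-B(v,U)=B(v',U'-U)+B(z,U),
\]
and the first term is orthogonal to $U'-U$. By \eqref{eq:tri} the second contributes at most $C(D\mathcal Y\mathcal D)^{1/2}+C(ND\mathcal Y)^{1/4}\mathcal D^{3/4}$. The term $\kappa\nabla_\h\II\zeta$ contributes at most $C(\mathcal Y\mathcal D)^{1/2}$, and the source at most $2\eps\|\nabla U\|\|\nabla(U'-U)\|$. With \eqref{eq:lin0} we obtain
\begin{equation}\label{eq:diff}
d\mathcal Y\preceq(g\mathcal Y+\eps g)dt .
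\end{equation}

\emph{Step 2: Setting {\rm(W)}.} Let $y=R_1\zeta$ and $\mathcal D=\|z\|_A^2+\|\zeta\|_{-1}^2+\|\nabla_\h\zeta\|_{-1}^2$. Since $\II\zeta=\II y-\ell^2y_3$, we have $\|\nabla_\h\II\zeta\|^2\lesssim\mathcal D$. So $z$ is treated as in Step 1.

For the temperature $X=\nabla_\h$. Hence $\|y\|_X+\|y_3\|_X\lesssim\mathcal D^{1/2}$ and $\|y_3\|_{4,2}\lesssim(\mathcal Y\mathcal D)^{1/4}$. We split $B(v',\theta')-B(v,\theta)=B(v,\zeta)+B(z,\theta')$. From $\zeta=y-\ell^2y_{33}$ we get $(\zeta,B(v,y))=\ell^2\NN_3(y)$. By \eqref{eq:N3} and \eqref{eq:agmon},
\[
|(\zeta,B(v,y))|\lesssim(\|v\|_{4,2}+\|v_3\|_{4,2})\mathcal Y^{1/4}\mathcal D^{3/4}.
\]
Estimate \eqref{eq:tri} extends to $\chi=\theta'\in\mathcal V$ by density, and gives
\[
|(\theta',B(z,y))|\lesssim\|\theta'\|_{4,2}\mathcal Y^{1/4}\mathcal D^{3/4}+\|\theta'\|_{\mathcal V}(\mathcal Y\mathcal D)^{1/2}.
\]
The source contributes at most $C\eps\|\nabla\theta\|\mathcal D^{1/2}$, and $\eps\|\nabla\theta\|^2\le g$ by Lemma \ref{l:L2}. With Lemma \ref{l:neg1} we obtain \eqref{eq:diff} again.

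In both settings Lemma \ref{l:gronwall} gives $\sup_{t\le T}\mathcal Y\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
Lemma \ref{l:stab} with $\eps'=0$ shows that every global solution is the limit of $(v^\eps,\theta^\eps)$. This proves uniqueness.

With $(v',\theta')=(v^{\eps'},\theta^{\eps'})$ the lemma shows that $(v^\eps,\theta^\eps)$ converges in probability in $C([0,T];\Ls^2\times\mathcal H)$, for each $T$, to an adapted process $(v,\theta)$. The norms in Definition \ref{d:sol} and in the theorem are lower semicontinuous for this convergence. By Fatou's lemma along an a.s.\ convergent subsequence, the limit inherits the bounds of Proposition \ref{p:energy}. This gives the required regularity and assertion (1). For (2), apply the proposition to the approximations of all the problems in question at once. Their initial laws are tight, because balls in $H^1$ are compact in $L^2$.

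It remains to pass to the limit in the equations. Let $f\in\{v,\theta\}$ and fix a test function $\chi$. The terms $\eps(f^\eps,\Delta\chi)$ tend to zero. The stochastic integrands converge, since $\div(\phi\chi)$ and $\div(\psi\chi)$ are bounded in $H^1(\ell^2)$. The other linear drift terms, including $(\TT v^\eps,\chi)$, have the form $(f^\eps,\chi^*)$ with $\chi^*\in L^2(0,T;L^2)$ independent of $\eps$. So does $(f^\eps,B(v,\chi))$. Their time integrals converge in probability. Indeed, $f^\eps$ is $\OP$ in $L^\infty_tL^2$, and $\chi^*$ can be approximated by vertically smooth functions. Finally, a horizontal integration by parts gives
\[
|(f^\eps,B(v^\eps-v,\chi))|\le C_\chi\|v^\eps-v\|\big(\|f^\eps\|+\|\nabla_\h f^\eps\|\big),
\]
which tends to zero in $L^1(0,T)$ in probability.
\end{proof}

\section{Necessity of the parabolicity condition}\label{s:sharp}

The borderline case relies on the instability of hydrostatic shear flows, which underlies the ill-posedness results of Renardy \cite{Re} and of Han-Kwan and Nguyen \cite{HN}.

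\begin{proof}[Proof of Theorem \ref{t:sharp}]
The $\phi_n$ are constant and horizontal. So $\Pi=0$ and $A=A_v={\rm diag}(A_\h,\mu)$. Let $v^*$ be a strong solution of the deterministic equations with viscosity tensor $A+\eps\Id$. By It\^o's formula, $v^*(t,x+\sum_n\phi_n\beta_t^n)$ solves the stochastic problem with $a_v+\eps\Id$, and it has the same norms. It therefore suffices to construct deterministic solutions.

\emph{Step 1: Negative directions.} If $A_\h$ has a negative eigenvalue, choose $\xi\in\mathbb Z^2$ with $A_\h\xi\cdot\xi<0$ and take the data $j^{-1}\xi^\perp\cos(j\xi\cdot x_\h)$. If $\mu<0$, take $j^{-1}(\cos(\pi jx_3/h),0)$. The nonlinearity vanishes on these shear flows. With $\eps_j=1/j$ and $j$ large, they grow at least like $e^{cj^2t}$ for some $c>0$.

\emph{Step 2: Rescaling.} Now let $A\ge0$, and let $A_\h$ have a unit null vector $e$. Let $\xi^j\in\mathbb Z^2$ be a lattice point nearest to $je$. Put $k_j=|\xi^j|$ and $\eps_j=k_j^{-2}$. Then $A_\h\xi^j\cdot\xi^j$ is bounded. The field
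\[
v^j(t,x)=k_j^{-1}\xi^j\,V^j(k_jt,\xi^j\cdot x_\h,x_3)
\]
is a solution if $V=V^j(r,y,x_3)$ solves
\begin{equation}\label{eq:2D}
\partial_rV+\partial_y(V^2)+\partial_3(WV)+\partial_yp=\alpha_j\partial_y^2V+\mu_j\partial_3^2V,\qquad W=-\II\partial_yV .
\end{equation}
Here $p=p(r,y)$, the boundary conditions are $W=\partial_3V=0$, and
\[
\alpha_j=(A_\h\xi^j\cdot\xi^j+1)/k_j\to0,\qquad\mu_j=(\mu+\eps_j)/k_j\to0 .
\]
Both viscosities are positive. By Proposition \ref{p:energy} without noise, \eqref{eq:2D} has global strong solutions, since uniqueness preserves the two-dimensional structure.

\emph{Step 3: The data.} If $S(x_3)$ is real and odd about $-h/2$, and $c>0$, then
\[
\int_{-h}^0(S-ic)^{-2}dx_3=\int_{-h}^0\frac{S^2-c^2}{(S^2+c^2)^2}dx_3 .
\]
For $|S|\equiv1$ this is positive at $c=\frac12$ and negative at $c=2$. By approximation, we can fix a smooth $S$, constant near the endpoints, and $c>0$ such that $\chi=(S-ic)^{-2}$ has mean zero. Take
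\[
V^j(0)=S+k_j^{-1}\cos y\,\operatorname{Re}\chi .
\]
The data $v^j(0)$ are then bounded in $\Hs^1$.

\emph{Step 4: Growth.} Suppose that $\sup_{t\le T}\|v^j\|_{H^1}$ is bounded along a subsequence. For $r\le k_jT$, the functions $V^j$ are then bounded in $H^1$, and $k_j\partial_yV^j$ and $k_jW^j$ are bounded in $L^2$. By \eqref{eq:2D}, the $r$-derivative of the $y$-average of $V^j$ tends to zero uniformly in $(H^1)^*$. By interpolation, $V^j(r)\to S$ in $L^2$, locally uniformly in $r$. Put
\[
\widehat V=k_j\int_\Tor V^je^{-iy}dy,\qquad\widehat W=-i\II\widehat V,\qquad m_j(r)=\int_{-h}^0\widehat V\chi\,dx_3 .
\]
Then $|m_j(r)|\le C$ for $r\le k_jT$. The value $m_j(0)=\pi\int\chi\operatorname{Re}\chi$ is nonzero and independent of $j$.

Test \eqref{eq:2D} with $k_je^{-iy}\chi$. The pressure drops out, and the viscous terms tend to zero. Locally uniformly in $r$,
\[
m_j'=-\int\big(2iS\widehat V\chi-\widehat WS\chi'\big)dx_3+o(1).
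\]
Let $G=-(S-ic)^{-1}$, so that $G'=S'\chi$ and $S\chi+G=ic\chi$. Since $\widehat W$ vanishes at both endpoints, integration by parts gives
\[
m_j'=-i\int\widehat V(S\chi+G)\,dx_3+o(1)=c\,m_j+o(1).
\]
Hence $m_j(r)\to e^{cr}\pi\int\chi\operatorname{Re}\chi$ for every $r>0$. For large $r$ this contradicts $|m_j(r)|\le C$.
\end{proof}

\section{Transport noise of Stratonovich type}\label{s:strat}

Let $\phi$ and $\psi$ be deterministic and independent of time. Consider
\begin{equation}\label{eq:strat}
\begin{aligned}
dv&=\p\big[\div(A_v\nabla v)-B(v,v)+\kappa\nabla_\h\II\theta+k_0v^\perp\big]dt+\p[\phi\cdot\nabla v]\circ d\beta,\\
d\theta&=\big[\div(A_\theta\nabla\theta)-B(v,\theta)\big]dt+\psi\cdot\nabla\theta\circ d\beta .
\end{aligned}
\end{equation}
As in \cite[Section 8]{AHHS}, this system is defined through its It\^o form. The correction in the first equation is $\frac12\p[(\phi\cdot\nabla)(\phi\cdot\nabla v-\Pi)]$. So \eqref{eq:strat} is \eqref{eq:PE} with
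\[
a_v=A_v+\tfrac12\sum_n\phi_n\otimes\phi_n,\qquad b_v=-\tfrac12\sum_n(\div\phi_n)\phi_n,\qquad\gamma=0,\qquad\lambda=\tfrac12,
\]
and with $a_\theta,b_\theta$ defined in the same way from $A_\theta$ and $\psi$. Condition \eqref{eq:P} now involves only the given tensors, and Theorem \ref{t:global} gives the following.

\begin{corollary}[Global existence, Stratonovich case]
Let $A_v,A_\theta\in W^{2,\infty}(\Dom)$ be symmetric and satisfy \eqref{eq:P}, with $A^{13}=A^{23}=0$ on $\Gamma$. Let $\phi,\psi\in W^{3,\infty}(\Dom;\ell^2)$ be tangential, of any size. Then the conclusions of Theorem \ref{t:global} hold for \eqref{eq:strat} in each of the settings {\rm(S)} and {\rm(W)}. In particular, for $A_v=A_\theta={\rm diag}(1,1,0)$ there is a unique global solution whenever $v_0\in\Ls^2$ and $\partial_3v_0,\theta_0\in L^2$.
\end{corollary}

\end{document}
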